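\documentclass[10pt,aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Asymptotic stability of domain walls in immiscible binary Bose gases\\ with two- and three-body repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time dynamics of perturbed domain walls (DWs) is considered for quasi-one-dimensional binary Bose gases modeled by coupled cubic-quintic Gross-Pitaevskii equations. An exact family of such DWs was found by Filatrella, Malomed and Salerno, who tested its stability in simulations. Rigorous results for two-component DWs have so far been limited to spectral and orbital stability. We prove that every DW of the family is asymptotically stable, for all repulsive couplings at which it exists. The same is proved for asymmetric DWs in an open set of parameters containing the whole family. Any small finite-energy perturbation, with no assumption of symmetry or additional localization, is radiated away, and the solution converges on bounded intervals to a shifted DW. The proof uses an exact factorization of the Bogoliubov equations, which allows us to exclude embedded eigenvalues and threshold resonances at all couplings, together with a nonlinear virial estimate.
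\end{abstract}

\maketitle

\section{Introduction}

A domain wall (DW) is the transition layer which forms where two incompatible phases of a medium meet. Coupled amplitude equations produce such layers between convection patterns \cite{MNT}, between polarization domains of light \cite{HS}, and between the components of an immiscible Bose-Einstein condensate (BEC) \cite{Ao}, where phase separation has been observed \cite{Papp}. For binary Bose gases with both two- and three-body repulsion, Filatrella, Malomed and Salerno \cite{FMS} obtained a four-parameter family of exact DWs of the coupled cubic-quintic (CQ) Gross-Pitaevskii equations (GPEs). They also computed asymmetric DWs, and supported the stability of both kinds by an energy criterion and by simulations.

The rigorous theory of DWs in coupled GPEs was initiated by Alama, Bronsard, Contreras and Pelinovsky \cite{ABCP}. For a class of potentials which admits quintic terms, they proved existence, spectral stability and \emph{orbital} stability: a solution which starts near a DW stays near it, up to symmetries. Orbital stability was refined in Ref.~\cite{CPP}, and was recently established for scalar CQ kinks \cite{HKP} and for dark solitons in a coupled system \cite{KMM26}. It leaves open whether a disturbed DW keeps oscillating or relaxes. Relaxation, i.e., \emph{asymptotic} stability, was stated as an expectation in Ref.~\cite{ABCP}.

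Asymptotic stability is known for dark solitons of single-component equations \cite{BGS,GS,Bert,HM}. Very recently it was also obtained for magnetic DWs with the Dzyaloshinskii-Moriya interaction \cite{IMS,LWZ} (in Ref.~\cite{IMS}, for symmetric perturbations). We know of no such result for a DW between two superfluids. In that case, gapless sound coexists on either side with a gapped branch of minority atoms. The continuous spectrum covers all frequencies, hence any trapped mode would be embedded in it, and an energy argument does not exclude it.

The purpose of this work is to prove the asymptotic stability of all the exact DWs of Ref.~\cite{FMS}, with no spectral hypothesis and no exceptional values of the couplings, and of the asymmetric DWs close to them. The main new ingredient is an exact reduction of the Bogoliubov equations to a pair of scalar equations coupled through $\sech x$. For this pair, trapped modes are ruled out by explicit inequalities.

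Several tools are borrowed. Factorizations of linearized Schr\"odinger operators were used in Refs.~\cite{CGNT,Martel}, a frame attached to the wall is customary for magnetic DWs \cite{IMS}, and Fourier estimates with exponential weights are a standard form of Carleman's method \cite{KRS}. Our virial estimate combines the hydrodynamic momentum of Ref.~\cite{BGS} with the weights of Kowalczyk, Martel and Mu\~noz \cite{KMM}. The idea of complementing a virial estimate by a linear one is due to Cuccagna and Maeda \cite{CM}. In place of their smoothing estimates we use an inequality at fixed frequency and Plancherel's theorem, as is done in control theory \cite{BZ}.

The presentation proceeds as follows. Section II contains the model and the statement of the result. Section III deals with the excitations of the exact DW. Asymmetric DWs are constructed in Sec.~IV, where an energy bound is derived too. The decay of perturbations is proved in Sec.~V, and Sec.~VI discusses the consequences and limitations of the result.

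\section{Model equations and the stability theorem}

In terms of the densities $n_j=|\psi_j|^2$, $j=1,2$, the system of Ref.~\cite{FMS} reads
\begin{equation}
i\partial_t\psi_j=-\frac12\psi_j''+\frac{\partial e}{\partial n_j}\psi_j,\qquad
e=\sum_{j}\Big(\frac{\gamma_j}{2}n_j^2+\frac{\alpha_j}{3}n_j^3\Big)+\gamma_{12}n_1n_2+\chi n_1n_2(n_1+n_2).
\label{model}
\end{equation}
A DW joins the pure phases $n_-=(A_1^2,0)$ at $x=-\infty$ and $n_+=(0,A_2^2)$ at $x=+\infty$. Their chemical potentials are $\mu_j=\gamma_jA_j^2+\alpha_jA_j^4$, and their pressures must have a common value, $P_0=\gamma_jA_j^4/2+2\alpha_jA_j^6/3$. The problem thus has seven parameters, \emph{viz.}, six couplings and $P_0$. The exact DWs, $|\psi_{1,2}|^2=A^2/(1+e^{\pm\lambda x})$, exist on the four-dimensional set $\mathcal E$ defined by
\begin{equation}
\gamma_{12}>\gamma_1=\gamma_2\equiv\gamma\ge0,\qquad \alpha_1=\alpha_2\equiv\alpha>\chi\ge0,\qquad
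A_1^2=A_2^2=A^2=\frac34\,\frac{\gamma_{12}-\gamma}{\alpha-\chi},
\end{equation}
with $\lambda^2=2(\gamma_{12}-\gamma)A^2$.

We fix an arbitrary point of $\mathcal E$, and adopt its $A$, $2/\lambda$ and $8/\lambda^2$ as the units of the field, length and time, also for nearby parameters. After the factors $e^{-i\mu_jt}$ are removed, Eq.~(\ref{model}) becomes
\begin{equation}
i\partial_t\psi_j=-\psi_j''+W_j(n)\psi_j,\qquad E(\psi)=\int\Big[\sum_j|\psi_j'|^2+W(n)\Big]dx .
\label{GPE}
\end{equation}
Here $E$ is the conserved energy, $W$ is the rescaled polynomial $e-\mu_1n_1-\mu_2n_2+P_0$, and subscripts of $W$ denote derivatives. By construction,
\begin{equation}
W(n_\pm)=0,\qquad W_1(n_-)=W_2(n_+)=0.
\label{balance}
\end{equation}
At the chosen point of $\mathcal E$, the potential and the DW are
\begin{gather}
W^*=f(\rho)+n_1n_2(4-3\rho),\qquad \rho=n_1+n_2,\qquad f(1)=f'(1)=0,\label{Wstar}\\
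\phi^*_{1,2}=\sqrt{(1\mp T)/2},\qquad T\equiv\tanh x,\quad S\equiv\sech x .\label{exact}
\end{gather}
The linearized problem depends on a single constant, the squared speed of sound
\begin{equation}
b=2f''(1)=\frac{8\gamma}{\gamma_{12}-\gamma}+\frac{12\alpha}{\alpha-\chi}\ \ge\ 12 .
\label{b}
\end{equation}
Far from the DW, the dispersion relations are $\Omega^2=k^2(k^2+b)$ for sound and $|\Omega|=1+k^2$ for minority atoms.

\subsection{The energy distance and the main result}

Let $\phi=(\phi_1,\phi_2)$ be a DW, with densities $n^0=(\phi_1^2,\phi_2^2)$. For $\psi=\phi+w$ we set $h_j=|\psi_j|-\phi_j$ and define
\begin{equation}
d(\psi)^2=\|w'\|^2+\|h\|^2+\|w_1\|^2_{L^2(0,\infty)}+\|w_2\|^2_{L^2(-\infty,0)},
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. Any perturbation which is small in $H^1(\mathbb R)$ has small $d$. The phase of the majority component is also allowed to drift as $|x|\to\infty$. The norm of $H^1(-R,R)$ is denoted $\|\cdot\|_R$.

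\medskip
\noindent\textbf{Theorem.} \emph{Every point of $\mathcal E$ has a neighborhood in the seven-dimensional parameter space in which Eq.~(\ref{GPE}) has a positive DW $\phi$, equal to (\ref{exact}) at that point, with the following property. If $\delta=d(\psi(0))$ is small enough, the solution is global, and there are $C^1$ functions $a(t)$, $\theta_1(t)$, $\theta_2(t)$ such that}
\begin{equation}
\psi_j\big(t,x+a(t)\big)=e^{i\theta_j(t)}\big[\phi_j(x)+w_j(t,x)\big],\qquad d\big(\phi+w(t)\big)\le C\delta .
\label{decomp}
\end{equation}
\emph{Moreover, with $m=(\dot a,-\dot\theta_1,-\dot\theta_2)$, for every $R>0$}
\begin{equation}
\int_0^\infty\big(\|w(t)\|_R^2+|m(t)|^2\big)\,dt\le C_R\,\delta^2,\qquad
\lim_{t\to\infty}\Big(\max_{|x|\le R}|w(t,x)|+|m(t)|\Big)=0 .
\label{main}
\end{equation}

Throughout, $c$ and $C$ are positive constants which may depend on the chosen point of $\mathcal E$, but are uniform in a neighborhood of it. Dependence on the lengths $R$ and $B$ introduced below is shown by a subscript.

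The initial-value problem is standard \cite{Zhidkov,ABCP}. Mollifying $\psi(0)$ gives a smooth $\psi^\sharp$ with $\psi(0)-\psi^\sharp\in H^1$, and the equation for $\psi-\psi^\sharp$ has a locally Lipschitz nonlinearity in $H^1$. Hence there is a unique local solution with $\psi(t)-\psi(0)$ continuous in $H^1$. It conserves $E$, and continues as long as $\|\psi\|_{\infty}+\|\psi'\|$ is bounded. Smoothness persists and the dependence on the data is continuous, so time-integrated identities may be derived for smooth solutions and extended by density.

\section{Excitations of the exact domain wall}

With $w=u+iv$ and $U=(u,v)$, the linearization of Eq.~(\ref{GPE}) about a DW is
\begin{equation}
\dot U=\mathcal LU\equiv(L_-v,\,-L_+u),\qquad L_-=-\partial_x^2+\operatorname{diag}W_j(n^0),\qquad L_+=L_-+2\big(\phi_jW_{jk}(n^0)\phi_k\big)_{jk}.
\end{equation}
Translations and phase rotations give the zero modes $Z_0=(\phi',0)$ and $Z_j=(0,\phi_j\mathbf e_j)$, where $\mathbf e_{1,2}$ are the coordinate vectors. We write $m\cdot Z=\sum_{k=0}^2m_kZ_k$. In this section $W=W^*$ and $\phi=\phi^*$.

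\subsection{Factorization of the Bogoliubov equations}

The total density of the exact DW is constant, hence $\phi$ and $\phi^\perp=(-\phi_2,\phi_1)$ form an orthonormal frame. It obeys $\phi'=\frac12S\phi^\perp$ and $(\phi^\perp)'=-\frac12S\phi$. We expand
\[
u=p\,\phi+q\,\phi^\perp,\qquad v=P\phi+Q\,\phi^\perp .
\]
On the DW, Eq.~(\ref{Wstar}) gives $W_j=n_{3-j}(1-3n_j)$, $W_{jj}=b/2-6n_{3-j}$ and $W_{12}=b/2-2$. Using $\phi_1\phi_2=S/2$ and $\phi_2^2-\phi_1^2=T$, we obtain
\begin{align*}
|u'|^2&=(p'-Sq/2)^2+(q'+Sp/2)^2,\\
\textstyle\sum_jW_ju_j^2&=-\tfrac14S^2p^2-STpq+(1-\tfrac54S^2)q^2,\\
\textstyle2\sum_{j,k}W_{jk}\phi_ju_j\phi_ku_k&=(b-5S^2)p^2+4STpq-S^2q^2 .
\end{align*}
Let $D=\partial_x+T$, so that $\int(Dq)^2=\int[q'^2+(1-2S^2)q^2]$. Adding the above expressions and integrating by parts, with $S'=-ST$, turns both quadratic forms into sums of squares:
\begin{align}
\langle L_-v,v\rangle&=\int\big[(P'-SQ)^2+(DQ)^2\big]dx,\\
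\langle L_+u,u\rangle&=\int\big[p'^2+(b-6S^2)p^2+(Dq+Sp)^2\big]dx .\label{Lplus}
\end{align}
This suggests the variables
\begin{equation}
p,\qquad V=P'-SQ,\qquad r=Dq+Sp,\qquad s=DQ .
\label{vars}
\end{equation}
All four vanish exactly when $p=0$, $q=c_0S$, $Q=c_1S$ and $P=c_1T+c_2$, that is, on the span of the $Z_k$.

With $H=-\partial_x^2+b-6S^2$ and $D^*=-\partial_x+T$, the linearized equations are
\[
\dot p=-V',\qquad \dot q=-SV+D^*s,\qquad \dot P=-Hp-Sr,\qquad \dot Q=-D^*r .
\]
Now we use the identities $DD^*=K\equiv-\partial_x^2+1$, $D(SV)=SV'$ and $SD^*r=-(Sr)'$. They yield a closed system,
\begin{equation}
\dot p=-V',\qquad \dot V=-(Hp+2Sr)',\qquad \dot r=Ks-2SV',\qquad \dot s=-Kr .
\label{reduced}
\end{equation}
It describes sound, $(p,V)$, and a free massive field, $(r,s)$, which interact only in the core of the DW.

\subsection{Absence of trapped modes}

The following statement excludes embedded eigenvalues at all frequencies. Since $U$ itself is not required to decay, it also excludes a resonance at the threshold $|\Omega|=1$.

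\medskip
\noindent\textbf{Proposition 1.} \emph{Let $b\ge12$, $\Omega\in\mathbb R$ and $m\in\mathbb C^3$. If a complex-valued $U$ solves $-i\Omega U=\mathcal LU+m\cdot Z$, with $U'\in L^2(\mathbb R)$ and $\phi\cdot u\in L^2(\mathbb R)$, then $U$ is a linear combination of the $Z_k$.}

\medskip
To prove it, note that $|U|\le C(1+|x|)^{1/2}$. Differentiating the equation shows that all derivatives of $U$ belong to $L^2$. The same is then true of $p$, $V$, $r'$ and their derivatives, while $r$ and $s$ grow at most as $|x|^{1/2}$. The variables (\ref{vars}) annihilate $m\cdot Z$, so they solve Eq.~(\ref{reduced}) with $\partial_t$ replaced by $-i\Omega$. We must show that they vanish.

For $\Omega=0$ we get $V'=0$, hence $V=0$. Then $Kr=Ks=0$, hence $r=s=0$. Finally $Hp=0$, and $H\ge b-6>0$ gives $p=0$.

For $\Omega\ne0$ it suffices to prove $p=r=0$. Elimination of $V$ and $s$ leaves
\begin{equation}
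(-p''+bp-F)''+\Omega^2p=0,\qquad (K^2-\Omega^2)r=-2\Omega^2Sp,\qquad F\equiv6S^2p-2Sr,
\label{pair}
\end{equation}
and we may take $\Omega>0$. With $\hat p(k)=\int e^{-ikx}p\,dx$, these equations become
\begin{equation}
\hat p=G_0\hat F,\qquad \widehat{r'}=-2ikG_1\widehat{Sp},\qquad
G_0=\frac{k^2}{k^2(k^2+b)-\Omega^2},\qquad G_1=\frac{\Omega^2}{(k^2+1)^2-\Omega^2}.
\label{Fourier}
\end{equation}
The poles of $G_0$ are $\pm k_0$ and $\pm i\sqrt{k_0^2+b}$, where $k_0>0$ solves $k_0^2(k_0^2+b)=\Omega^2$. The function $\hat F$ is analytic for $|\im k|<1$. As $p\in L^2$, no sound is radiated:
\begin{equation}
\hat F(\pm k_0)=0 .
\label{nosound}
\end{equation}
The real poles therefore cancel, and the Paley-Wiener theorem gives $e^{\kappa|x|}p\in L^2$ for all $\kappa<1$. Recall that the transform of $e^{\kappa x}p$ is $\hat p(\xi+i\kappa)$. Below, $\xi=\re k$ and $X=\xi^2$.

\subsubsection{Frequencies $0<\Omega\le1$}

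We use the Hilbert norm $\|g\|_*^2=\int|g|^2\cosh x\,dx=\frac12(\|e^{x/2}g\|^2+\|e^{-x/2}g\|^2)$. On the lines $k=\xi\pm i/2$,
\[
\re G_0^{-1}=b+X-\frac14-\Omega^2\frac{X-1/4}{(X+1/4)^2}\ \ge\ b-\frac12 ,
\]
because the fraction is negative for $X<1/4$ and never exceeds $1/2$. Consequently,
\begin{equation}
11\|p\|_*\le\|F\|_* .
\label{low1}
\end{equation}
Next, the second relation in Eq.~(\ref{Fourier}) means that
\[
r'(x)=\frac\Omega2\int\operatorname{sgn}(x-x')\Big[e^{-\sqrt{1-\Omega}\,|x-x'|}-e^{-\sqrt{1+\Omega}\,|x-x'|}\Big](Sp)(x')\,dx' .
\]
This holds at $\Omega=1$ too, where $r'\in L^2$ forces $\int Sp\,dx=0$. Hence $|r'|\le\frac12\int S|p|\,dx\le\frac12\sqrt{\pi/2}\,\|p\|_*$, as $\int S^3dx=\pi/2$. We write $F=F_1-2r(0)S$, with $F_1=6S^2p-2S[r-r(0)]$. Since $\|xS\|_*^2=\int x^2S\,dx=\pi^3/4$,
\[
\|F_1\|_*\le\big(6+\pi^2/\sqrt8\big)\|p\|_*\le9.5\,\|p\|_* .
\]

The constant $r(0)$, which could produce a threshold resonance, is controlled by condition (\ref{nosound}). Indeed, that condition makes $F$ orthogonal to $S\cos k_0x$ in our Hilbert space. Let $\beta$ be the angle between $S\cos k_0x$ and $S$. The orthogonality implies that the distance of $F$ from the line spanned by $S$ is at least $\|F\|_*\cos\beta$. This distance is also at most $\|F_1\|_*$. Both $S$ and $S\cos k_0x$ have norm at most $\sqrt\pi$, and $k_0^2\le1/12$, so
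\[
\cos\beta\ge\frac1\pi\int S\cos k_0x\,dx=\sech\frac{\pi k_0}{2}\ge1-\frac{\pi^2}{96}>0.89 .
\]
Thus $\|F\|_*\le(9.5/0.89)\|p\|_*\le10.7\,\|p\|_*$. Together with Eq.~(\ref{low1}), this yields $p=F=0$, and then $r=0$.

\subsubsection{Frequencies $\Omega>1$}

Now $G_1$ has the real poles $\pm\sqrt{\Omega-1}$, at which $\widehat{Sp}$ must vanish because $r'\in L^2$. A nonzero constant does not solve $(K^2-\Omega^2)r=0$, so $\hat r=-2G_1\widehat{Sp}$. The remaining poles are $\pm i\sqrt{\Omega+1}$, hence $e^{\kappa|x|}r\in L^2$ for $\kappa<\sqrt2$. It follows that $e^{\kappa|x|}F$, and then $e^{\kappa|x|}p$, belong to $L^2$ for $\kappa<2$.

We may therefore work on the line $k=\xi+i$. Since $F=S(6Sp-2r)$ and $S\le1$,
\begin{equation}
\|e^xp\|\le\sup_\xi|G_0|\ \sup_\xi|6+4G_1|\ \|e^xp\| .
\label{loop}
\end{equation}
We claim that, on this line,
\begin{equation}
M\equiv|G_0|^{-1}\ge\max\big\{11,\ 32^{1/4}\sqrt\Omega\big\},\qquad
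|6+4G_1|\le\begin{cases}8,&\Omega\le2,\\ 6+\Omega/\sqrt{\Omega-1},&\Omega\ge2.\end{cases}
\label{symbols}
\end{equation}

For the first bound, let $Y=|k|^2=X+1$. From $G_0^{-1}=k^2+b-\Omega^2/k^2$ we have $\Omega^2\le Y(Y+b+M)$. If $X\le1$, then $\re k^{-2}\le0$, so $M\ge b-1\ge11$ and $\Omega^2\le2(2M+3)\le M^4/32$. If $X\ge1$, the imaginary part of $k^2(k^2+b)-\Omega^2$ gives $M\ge2|\xi|(2Y+b-4)/Y$. As $4X\ge2Y$,
\[
M^2\ge\frac{2(2Y+b-4)^2}{Y}\ge\max\{16(b-4),\ 8(Y+b-4)\}.
\]
Thus $M^2\ge128$, which implies $M>11$ and $M+4\le M^2/8$. Therefore $\Omega^2\le(M^2/8)(M^2/8+4+M)\le M^4/32$.

For the second bound, let $z=k^2+1=X+2i\xi$. Then
\[
6+4G_1=\frac{6z+4\Omega}{z+\Omega}+\frac{2\Omega}{z-\Omega}.
\]
The first term has modulus at most $6$, because $\re z\ge0$. Further, $|z-\Omega|^2=(X-\Omega)^2+4X$ is at least $\Omega^2$ for $\Omega\le2$, and is always at least $4(\Omega-1)$. This proves Eq.~(\ref{symbols}).

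For $\Omega\le23$, the second bound in Eq.~(\ref{symbols}) is below $10.91$. For $\Omega\ge23$ it is at most $(6/\sqrt{23}+\sqrt{23/22})\sqrt\Omega<2.3\sqrt\Omega$, whereas $32^{1/4}>2.37$. In either case the product of the suprema in Eq.~(\ref{loop}) is less than $1$. Hence $p=0$ and $r=0$, and Proposition 1 is proved.

\section{Asymmetric domain walls and the energy bound}

\subsection{Continuation of the exact DW}

We fix a smooth function $\sigma_0\ge0$, not identically zero and supported in $(-1,1)$. As $DD^*\ge1$, any $q\in H^1$ lies within $C\|Dq\|$ of a multiple of $S$ in the $H^1$ norm. Equation (\ref{Lplus}) therefore shows that the kernel of $L_+$ is spanned by $\phi'$, and that
\begin{equation}
\langle L_+h,h\rangle\ge c\|h\|_{H^1}^2-C\Big(\int\sigma_0\,\phi'\cdot h\,dx\Big)^2 .
\label{coercive}
\end{equation}

Now let $W$ be close to $W^*$ and obey Eq.~(\ref{balance}). We look for $\phi_j=A_j\phi_j^*+\tilde\phi_j$, with $\tilde\phi\in H^2$ orthogonal to $(\phi^*)'$, and for a number $\Lambda$, such that
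\[
-\phi_j''+W_j(\phi_1^2,\phi_2^2)\phi_j=\Lambda(\phi_j^*)' .
\]
At $W=W^*$ the derivative with respect to $(\tilde\phi,\Lambda)$ is invertible, so the implicit-function theorem gives a small solution. Multiplying by $\phi_j'$, summing and integrating yields $\Lambda\int\phi'\cdot(\phi^*)'dx=\frac12[W(n_+)-W(n_-)]=0$. Thus $\Lambda=0$ and $\phi$ is a DW. Inequality (\ref{coercive}) persists for it by continuity.

For a fixed large $x_0$ and $x\ge x_0$, we have $\phi_1''=W_1\phi_1$ with $1/2\le W_1\le2$. The decaying function $\phi_1$ therefore has no zeros there, and $-\sqrt2\le\phi_1'/\phi_1\le-1/\sqrt2$. For $x\le x_0$ it is positive because it is close to $\phi_1^*$. The equation for $\phi_2-A_2$ has a positive mass term, close to $b$, and a source $O(\phi_1^2)$. Thus, for $0\le x'\le x$,
\begin{equation}
\phi_1(x)\le Ce^{-c(x-x')}\phi_1(x'),\qquad |\phi_1'|\le C\phi_1,\qquad |\phi_2-A_2|+|\phi_2'|\le Ce^{-cx},\qquad\phi_2\ge c .
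\label{tails}
\end{equation}
The mirror statements hold for $x\le0$. From now on $\phi$ is any of these DWs.

\subsection{Modulation and the energy bound}

The parameters $a$ and $\theta_j$ in Eq.~(\ref{decomp}) are fixed by the conditions
\begin{equation}
\int\sigma_0\,\phi'\cdot u\,dx=\int\sigma_0\,\phi_1v_1\,dx=\int\sigma_0\,\phi_2v_2\,dx=0 .
\label{orth}
\end{equation}
The matrix of these three functionals on the $Z_k$ is diagonal and positive. By the implicit-function theorem, $a$ and $\theta_j$ exist and are $C^1$ as long as $d\equiv d(\phi+w)$ stays small, and $d\le C\delta$ at $t=0$. The function $\Psi=\phi+w$ solves
\begin{equation}
i\partial_t\Psi_j=-\Psi_j''+W_j(n)\Psi_j+i\dot a\Psi_j'+\dot\theta_j\Psi_j .
\label{moving}
\end{equation}

The following energy argument is a quantitative form of the orbital stability of Refs.~\cite{ABCP,CPP}. Let $g_j=\phi_j(w_j/\phi_j)'$. Integration by parts, with $\phi_j''=W_j(n^0)\phi_j$, gives
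\begin{equation}
E(\Psi)-E(\phi)=\|g\|^2+\int\big[W(n)-W(n^0)-\nabla W(n^0)\cdot(n-n^0)\big]dx .
\label{split}
\end{equation}
By the definition of $d$, we have $|w|\le Cd(1+|x|)^{1/2}$, and Eq.~(\ref{tails}) then gives $\|g\|\le Cd$. Also $\|h\|\le d$ and $\|h'\|\le C$, so $\|h\|_\infty\le Cd^{1/2}$. The integral in Eq.~(\ref{split}) is $O(\|h\|^2)$. Hence the conserved difference obeys $|E(\Psi)-E(\phi)|\le C\delta^2$.

Replacing each $\Psi_j$ by its modulus does not increase the energy, so
\[
E(\Psi)-E(\phi)\ge E(\phi+h)-E(\phi)=\langle L_+h,h\rangle+O(\|h\|_\infty\|h\|^2).
\]
On $[-1,1]$ we have $h=u+O(d^2)$. Equations (\ref{coercive}) and (\ref{orth}) therefore give $\|h\|_{H^1}\le C(\delta+d^2)$, and Eq.~(\ref{split}) gives the same bound for $\|g\|$. Next, we write
\[
w_j=\phi_j\Big(c_j+\int_0^xg_j/\phi_j\,dx'\Big).
\]
Here $\re c_j$ is determined by $h_j(0)$ up to $O(d^2)$, and $\im c_j=O(\|g\|)$ by Eq.~(\ref{orth}). On the half-line where $\phi_j$ decays, Eq.~(\ref{tails}) and Young's convolution inequality bound $w_j$ in $H^1$. On the other half-line, $w_j'=g_j+(\phi_j'/\phi_j)w_j$, with an exponentially small coefficient. Altogether $d\le C(\delta+d^2)$. By continuity in time, $d\le C\delta$ for all $t$. The solution is thus global and Eq.~(\ref{decomp}) holds.

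In terms of $U=(u,v)$, Eq.~(\ref{moving}) reads
\begin{equation}
\dot U=\mathcal LU+m\cdot Z+N,\qquad |m|\le C\|w\|_{L^2(-1,1)},\qquad \|N\|_{L^2(-R,R)}\le C_R\,\delta\|w\|_R .
\label{Ueq}
\end{equation}
The bound on $m$ follows by differentiating Eq.~(\ref{orth}) in time. The remainder $N$ collects the terms $\dot aw'$, $\dot\theta_jw_j$ and those nonlinear in $w$.

\section{Decay of perturbations}

We derive two complementary inequalities. The first shows that a perturbation in the core must be accompanied by much more radiation in a large region around it. The second bounds that radiation in terms of the perturbation in the core. The radiation is measured by
\[
\mathcal N_R(U)^2=\int_{-R}^R\big(|U'|^2+|\phi\cdot u|^2\big)dx .
\]

\subsection{A linear estimate, uniform in frequency}

\noindent\textbf{Proposition 2.} \emph{For any $R_0\ge1$ and $\eta>0$ there are $R\ge R_0$, $C_2$ and a neighborhood of $W^*$ in which the following holds. If $\Omega\in\mathbb R$, $m\in\mathbb C^3$, and $U\in H^1(-R,R)$ obeys Eq.~(\ref{orth}) and $-i\Omega U=\mathcal LU+m\cdot Z+G$, then}
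\begin{equation}
\|U\|_{R_0}\le\eta\,\mathcal N_R(U)+C_2\|G\|_{L^2(-R,R)} .
\label{obs}
\end{equation}

Suppose that this is false. Then there is a sequence, whose index we omit, along which $W\to W^*$, $R\to\infty$, $\|U\|_{R_0}=1$, $\mathcal N_R(U)\le1/\eta$ and $\|G\|_{L^2(-R,R)}\to0$. The functions $U$ are bounded in $H^1$ on every fixed interval. Applying the functionals (\ref{orth}) to the equation gives $|m|\le C\|U\|_{L^2(-1,1)}+o(1)$.

If $\Omega$ is bounded along a subsequence, the equation bounds $U$ in $H^2_{\rm loc}$, and a further subsequence converges in $H^1_{\rm loc}$. The limit is nonzero, obeys Eq.~(\ref{orth}), and satisfies the hypotheses of Proposition 1. This is impossible, because no nonzero combination of the $Z_k$ obeys Eq.~(\ref{orth}).

If $|\Omega|\to\infty$, each of the four functions $z=u_j\pm iv_j$ solves $-z''\mp\Omega z=g$, where $|g|\le C(|U|+|m|+|G|)$. We multiply by $\sigma^2\bar z$, with $\sigma$ a fixed real cutoff, $|\sigma|\le1$, and integrate. This shows first that $z\to0$ in $L^2_{\rm loc}$. Then $m\to0$ and $g\to0$ in $L^2_{\rm loc}$, and the same identity becomes
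\[
\int\sigma^2|z'|^2dx\mp\Omega\int\sigma^2|z|^2dx\to0 .
\]
When the two terms have the same sign, $z\to0$ in $H^1_{\rm loc}$. Otherwise we consider $I=|z'|^2+|\Omega||z|^2$. As $I'=-2\re(\bar gz')\to0$ in $L^1_{\rm loc}$, the oscillation of $I$ on any fixed interval tends to zero. At the same time,
\[
\int\sigma^2I\,dx=2\int\sigma^2|z'|^2dx+o(1)\le4\eta^{-2}+o(1).
\]
Since $\int\sigma^2dx$ may be arbitrarily large, $I\to0$ locally uniformly. Hence $\|U\|_{R_0}\to0$, which is again a contradiction. This proves Proposition 2.

\subsection{The virial estimate}

We treat $x\ge0$. The other half-line follows by reflection and interchange of the components. The DW is removed from the fields by setting
\[
\tilde\psi_1=w_1,\qquad \tilde\psi_2=A_2\Psi_2/\phi_2\equiv\sqrt{A_2^2+\nu}\;e^{i\vartheta},\qquad \tilde n=(|w_1|^2,\ A_2^2+\nu).
\]
Let $y=|w_1|+|w_1'|+|\nu|+|\nu'|+|\vartheta'|$. By Sec.~IV, $\|y\|_{L^2(0,\infty)}\le C\delta$ and $|w_1|+|\nu|\le C\delta$. The pair $\tilde\psi$ solves Eq.~(\ref{moving}), with $n$ replaced by $\tilde n$ and with the following sources added to the right-hand side:
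\begin{align*}
f_1&=[W_1(n)-W_1(\tilde n)]w_1+[W_1(n)-W_1(n^0)+\dot\theta_1]\phi_1+i\dot a\phi_1',\\
f_2&=[W_2(n)-W_2(n^0)-W_2(\tilde n)]\tilde\psi_2+(\phi_2'/\phi_2)(i\dot a\tilde\psi_2-2\tilde\psi_2').
\end{align*}
The square bracket in $f_2$ is a polynomial which vanishes when $w_1=\nu=0$, and also when $\phi=(0,A_2)$, as $W_2(n_+)=0$. The first bracket in $f_1$ vanishes in the latter case, and $W_1(n)-W_1(n^0)$ in the former. By Eq.~(\ref{tails}),
\begin{equation}
|f_1|+|f_2|\le Ce^{-cx}(y+|m|).
\label{sources}
\end{equation}

Consider the renormalized momentum density $J=\im(\bar w_1w_1')+\nu\vartheta'$. It is the ordinary momentum density of $\tilde\psi$ minus $A_2^2\vartheta'$. Without sources and modulation terms, the ordinary density has the flux $2|\tilde\psi'|^2-\frac12(\tilde n_1+\tilde n_2)''+\tilde n\cdot\nabla W-W$, while $\dot\vartheta=-\vartheta'^2+|\tilde\psi_2|''/|\tilde\psi_2|-W_2$. Combining these facts gives $\partial_tJ=-\Pi'$, where
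\begin{equation}
\Pi=2|w_1'|^2+(A_2^2+2\nu)\vartheta'^2+\frac{3A_2^2+2\nu}{4(A_2^2+\nu)^2}\nu'^2+\mathcal Q-\frac12\Big[|w_1|^2+\nu-A_2^2\ln\Big(1+\frac{\nu}{A_2^2}\Big)\Big]''
\label{flux}
\end{equation}
and $\mathcal Q=(\tilde n-n_+)\cdot\nabla W(\tilde n)-W(\tilde n)$. The linear terms cancel in the expansion of $\mathcal Q$ about $n_+$. Since $W_{22}(n_+)>0$,
\begin{equation}
\mathcal Q\ge c\nu^2-C|w_1|^4 .
\label{Q}
\end{equation}

Let $\sigma_1$ be a smooth monotone step, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. For a large length $B$ we define
\[
\zeta=\sigma_1e^{-x/B},\qquad \varphi=\int_0^x\zeta^2dx',\qquad \mathcal I=\int_0^\infty\varphi J\,dx,\qquad
\Gamma_+^2=\int_0^\infty\big[|(\zeta w_1)'|^2+\zeta^2(\nu^2+\nu'^2+\vartheta'^2)\big]dx .
\]
Then $0\le\varphi\le\min(x,B)$, $\varphi'\le1$ and $|\mathcal I|\le CB\delta^2$. As $\zeta w_1$ vanishes at $x=1$, for $x\ge2$ we have
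\begin{equation}
|w_1|\le e^{x/B}x^{1/2}\,\Gamma_+,\qquad |w_1'|\le e^{x/B}\big(|(\zeta w_1)'|+B^{-1}x^{1/2}\,\Gamma_+\big).
\label{pointwise}
\end{equation}
The terms with $\dot\theta_j$ in Eq.~(\ref{moving}) do not affect $J$. Restoring the sources and the term with $\dot a$, we find
\begin{equation}
\dot{\mathcal I}=\int\zeta^2\Pi\,dx-\dot a\int\zeta^2J\,dx+\int\Big\{\re\big[\bar f_1(2\varphi w_1'+\varphi'w_1)\big]+2\varphi\vartheta'\im(\bar{\tilde\psi}_2f_2)+(\varphi\nu)'\re(f_2/\tilde\psi_2)\Big\}dx .
\label{virial}
\end{equation}

We begin with the first integral. The terms of Eq.~(\ref{flux}) which are quadratic in $w_1$ contribute
\[
\int\Big[2\zeta^2|w_1'|^2-\frac12(\zeta^2)''|w_1|^2\Big]dx=2\int|(\zeta w_1)'|^2dx+\int(\zeta\zeta''-\zeta'^2)|w_1|^2dx,
\]
and $\zeta\zeta''-\zeta'^2$ vanishes outside $[1,2]$. The rest of the square bracket in Eq.~(\ref{flux}) is $O(\nu^2)$. After two integrations by parts it is multiplied by $(\zeta^2)''$, which equals $4B^{-2}\zeta^2$ for $x\ge2$. For large $B$ it is therefore absorbed there by the term $c\nu^2$ of Eq.~(\ref{Q}). The quartic term is handled as in Ref.~\cite{KMM}. Integrating the exponential by parts and dropping a negative boundary term, we get
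\[
I_4\equiv\int_2^\infty e^{2x/B}|\zeta w_1|^4dx\le2B\int_2^\infty e^{2x/B}|\zeta w_1|^3|(\zeta w_1)'|\,dx\le CB\delta\,I_4^{1/2}\,\Gamma_+ ,
\]
so that $\int_2^\infty\zeta^2|w_1|^4dx=I_4\le CB^2\delta^2\Gamma_+^2$. Thus, for $B$ large and $B\delta$ small,
\[
\int\zeta^2\Pi\,dx\ge c\,\Gamma_+^2-C\int_1^2y^2dx .
\]

By Eqs.~(\ref{Ueq}) and (\ref{pointwise}), the second term of Eq.~(\ref{virial}) is at most $|m|\,\|y\|\,\|\zeta^2y\|\le C_B\delta(\Gamma_+^2+\|w\|_2^2)$, where $\|w\|_2$ is the $H^1(-2,2)$ norm and the norms of $y$ are taken over $x>0$. By Eq.~(\ref{sources}), the third term is at most
\[
C\int_0^\infty(1+x)e^{-cx}y^2dx+C|m|^2\le Ce^{-cR_0/2}\,\Gamma_+^2+C(R_0)\|w\|_{R_0}^2 .
\]
Here we split the integral at $x=R_0\ge2$ and used Eq.~(\ref{pointwise}) with $B\ge8/c$. These constants do not depend on $B$.

We now fix $R_0$ so large that $Ce^{-cR_0/2}\Gamma_+^2$ is absorbed by $c\,\Gamma_+^2$. Then we add the estimate for $x\le0$, set $\Gamma^2=\Gamma_+^2+\Gamma_-^2$, and integrate in time. For every sufficiently large $B$, and for $\delta$ small depending on $B$, the result is
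\begin{equation}
\int_0^\tau\Gamma^2dt\le C_1\int_0^\tau\|w\|_{R_0}^2dt+C_B\delta^2\qquad\text{for all }\tau>0,
\label{V1}
\end{equation}
with $R_0$ and $C_1$ \emph{independent of $B$}.

After enlarging $C_1$, still independently of $B$, we also have
\begin{equation}
\mathcal N_B(U)^2\le C_1\big(\Gamma^2+\|w\|_{R_0}^2\big),\qquad \|w\|_R^2\le C_{R,B}\big(\Gamma^2+\|w\|_{R_0}^2\big)\quad\text{for every }R.
\label{V2}
\end{equation}
Indeed, on $[2,B]$ the factor $e^{x/B}$ is bounded, so Eq.~(\ref{pointwise}) bounds the $L^2$ norms of $w_1'$ and $\phi_1w_1$ by $C\Gamma$. The norms of $\nu$ and $\tilde\psi_2'$ obey the same bound by the definition of $\Gamma$. From $w_2=\phi_2(\tilde\psi_2/A_2-1)$ we obtain
\[
|w_2|\le C\big(\|w\|_{R_0}+x^{1/2}\Gamma\big),\qquad w_2'=\frac{\phi_2}{A_2}\tilde\psi_2'+\frac{\phi_2'}{\phi_2}w_2,\qquad 2\phi_2u_2=\frac{\phi_2^2}{A_2^2}\nu-|w_2|^2 .
\]
These relations control $w_2'$ and $\phi_2u_2$, the term $|w_2|^2\le C_B\delta|w_2|$ being negligible for small $\delta$. This gives the first inequality in Eq.~(\ref{V2}). The second follows from the same formulas on $[2,R]$.

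\subsection{Completion of the proof}

The constants $R_0$ and $C_1$ being fixed, we choose $\eta$ with $2\eta^2C_1(1+C_1)\le1/4$. Proposition 2 then provides $R$, $C_2$ and the neighborhood of $W^*$ named in the Theorem. Next we take $B\ge R$ large enough for Eq.~(\ref{V1}). The size $\delta$ of the perturbation is chosen last. Let
\[
\mathcal X=\int_0^\tau\|w\|_{R_0}^2dt,\qquad \mathcal Y=\int_0^\tau\Gamma^2dt ,
\]
which are finite for any $\tau>2$.

Let $\sigma(t)$ be the piecewise linear function which vanishes outside $[0,\tau]$ and equals $1$ on $[1,\tau-1]$. By Eq.~(\ref{Ueq}), the Fourier transform of $\sigma U$ in time satisfies the hypotheses of Proposition 2 for almost every $\Omega$, with $G$ the transform of $\sigma N+\dot\sigma U$. We square Eq.~(\ref{obs}), integrate over $\Omega$ and use Plancherel's theorem. The two end intervals contribute at most $C_B\delta^2$, by Eq.~(\ref{decomp}). With Eqs.~(\ref{Ueq}) and (\ref{V2}), this gives
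\[
\mathcal X\le\big(2\eta^2C_1+C_B\delta^2\big)(\mathcal X+\mathcal Y)+C_B\delta^2 .
\]
By Eq.~(\ref{V1}), $\mathcal X+\mathcal Y\le(1+C_1)\mathcal X+C_B\delta^2$. For small $\delta$ we conclude that $\mathcal X\le\mathcal X/2+C_B\delta^2$. Hence $\mathcal X+\mathcal Y\le C_B\delta^2$, uniformly in $\tau$. Letting $\tau\to\infty$ and using Eqs.~(\ref{V2}) and (\ref{Ueq}) proves the integral bound in Eq.~(\ref{main}), for every $R$.

Finally, for any smooth spatial cutoff $\sigma(x)$, the quantity $\int\sigma^2|w|^2dx$ is integrable in time. Its time derivative is bounded, by Eqs.~(\ref{decomp}) and (\ref{Ueq}), so it tends to zero. Since $w$ is bounded in $H^1$ on bounded intervals, it tends to zero uniformly on them, and $m\to0$ by Eq.~(\ref{Ueq}). The Theorem is proved.

\section{Discussion and conclusions}

We have shown that the exact DWs of the binary Bose gas with CQ repulsion recover their shape after any small finite-energy disturbance, although the equations contain no dissipation. The result covers the whole family found in Ref.~\cite{FMS}, from vanishing intra-species two-body repulsion to mixtures arbitrarily close to $\gamma_{12}=\gamma$. It also covers an open set of asymmetric mixtures, whose DWs are not known explicitly. By Galilean invariance, it applies equally to DWs set in motion by phase imprinting.

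Two consequences follow directly from Eq.~(\ref{main}). First, no time-periodic wobbling or breathing states exist near these DWs. Second, the displacement obeys $|a(t)|\le C\delta(1+\sqrt t)$, to be compared with the bound linear in $t$ obtained for the cubic system in Ref.~\cite{ABCP}. The mechanism is visible in Eq.~(\ref{reduced}). If the total density were frozen, the field $r$ would be free and would have a threshold resonance, $r=\mathrm{const}$. The compressibility of the gas removes it, because such a mode necessarily emits sound.

The result has several limitations. It gives no pointwise rate of decay, and does not assert that $a(t)$ or $\theta_j(t)$ converge. The size of the neighborhood of $\mathcal E$ comes from a compactness argument and is not explicit. Purely quintic Tonks-Girardeau mixtures and bubble-droplet states, which were also considered in Ref.~\cite{FMS}, are not covered.

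As for experiments, the Theorem shows that the parameters need not be tuned exactly to the solvable case. It refers to an infinite waveguide, so in a box or toroidal trap the relaxation should be sought at times shorter than the return time of the emitted waves.

\begin{thebibliography}{99}
\bibitem{MNT} B. A. Malomed, A. A. Nepomnyashchy, and M. I. Tribelsky, Phys. Rev. A \textbf{42}, 7244 (1990).
\bibitem{HS} M. Haelterman and A. P. Sheppard, Opt. Lett. \textbf{19}, 96 (1994).
\bibitem{Ao} P. Ao and S. T. Chui, Phys. Rev. A \textbf{58}, 4836 (1998).
\bibitem{Papp} S. B. Papp, J. M. Pino, and C. E. Wieman, Phys. Rev. Lett. \textbf{101}, 040402 (2008).
\bibitem{FMS} G. Filatrella, B. A. Malomed, and M. Salerno, Phys. Rev. A \textbf{90}, 043629 (2014); arXiv:1410.1557.
\bibitem{ABCP} S. Alama, L. Bronsard, A. Contreras, and D. E. Pelinovsky, Arch. Ration. Mech. Anal. \textbf{215}, 579 (2015); arXiv:1309.1222.
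\bibitem{CPP} A. Contreras, D. E. Pelinovsky, and M. Plum, SIAM J. Math. Anal. \textbf{50}, 810 (2018); arXiv:1702.00701.
\bibitem{HKP} J. Holmer, P. G. Kevrekidis, and D. E. Pelinovsky, arXiv:2512.08840.
\bibitem{KMM26} M. Kowalczyk, J. Mederski, and I. Miranda, arXiv:2610.24261.
\bibitem{BGS} F. B\'ethuel, P. Gravejat, and D. Smets, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48}, 1327 (2015).
\bibitem{GS} P. Gravejat and D. Smets, Proc. London Math. Soc. \textbf{111}, 305 (2015).
\bibitem{Bert} J. Berthoumieu, arXiv:2504.03547.
\bibitem{HM} J. Holmer and N. Malik, arXiv:2611.40174.
\bibitem{IMS} S. Ibrahim, C. Melcher, and I. Shimizu, arXiv:2610.22978.
\bibitem{LWZ} Z. Li, Z. Wang, and L. Zhao, arXiv:2610.10458.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. \textbf{39}, 1070 (2007).
\bibitem{Martel} Y. Martel, Probab. Math. Phys. \textbf{3}, 839 (2022); arXiv:2110.01492.
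\bibitem{KRS} C. E. Kenig, A. Ruiz, and C. D. Sogge, Duke Math. J. \textbf{55}, 329 (1987).
\bibitem{KMM} M. Kowalczyk, Y. Martel, and C. Mu\~noz, J. Amer. Math. Soc. \textbf{30}, 769 (2017); J. Eur. Math. Soc. \textbf{24}, 2133 (2022).
\bibitem{CM} S. Cuccagna and M. Maeda, arXiv:2404.14287.
\bibitem{BZ} N. Burq and M. Zworski, J. Amer. Math. Soc. \textbf{17}, 443 (2004).
\bibitem{Zhidkov} P. E. Zhidkov, \emph{Korteweg-de Vries and Nonlinear Schr\"odinger Equations: Qualitative Theory}, Lecture Notes in Mathematics, Vol. 1756 (Springer, Berlin, 2001).
\end{thebibliography}

\end{document}
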